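\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sw}{\mathcal{S}_{weak}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\eta}
\newcommand{\tq}{\tilde q}

\title{The range of weights in the $a$-contraction of extremal shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding, Krupa and Vasseur proved that a small extremal shock of strength $s$ is $a$-contractive for $1+C_1s/2\le a\le 1+2C_1s$, with an unspecified large $C_1$. Under weaker hypotheses we obtain all weights $a\ge 1+(C_*+\delta)s$, for any $\delta>0$. The constant $C_*$ is given by an explicit condition, which is also necessary up to its cases of equality. For polytropic gases we find the exact range for shocks of every strength: it is $a\ge p_R/p_L$ for the isentropic system and $a\ge\rho_R/\rho_L$ for the full Euler system. Finally, the strong trace hypothesis cannot be removed. Using a theorem of Lorent and Peng, we show that every shock of the 1-d full Euler system shares its initial data with infinitely many bounded solutions satisfying all the entropy inequalities.
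\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study systems of $n$ conservation laws with one entropy inequality,
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad \eta(u)_t+q(u)_x\le0,\qquad t>0,\ x\in\R .
\end{equation}
The unknown takes values in a compact convex set $\V_0\subset\R^n$ with interior $\V$. The entropy $\eta$ is strictly convex, and $\lambda_1(u)$ denotes the smallest eigenvalue of $f'(u)$. The precise hypotheses are in Section \ref{secAssum}.

The main examples describe a polytropic gas with $\gamma>1$. We write them in Lagrangian coordinates, with specific volume $v=1/\rho>0$, velocity $w$ and internal energy $e=pv/(\gamma-1)$. The isentropic system is
\begin{equation}\tag{I}
v_t-w_x=0,\quad w_t+p_x=0,\qquad p=v^{-\gamma},\quad \eta=\tfrac12w^2+e,\quad q=wp .
\end{equation}
With temperature $\theta=pv>0$ and $S=\log v+\frac1{\gamma-1}\log\theta$, the full Euler system is
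\begin{equation}\tag{F}
v_t-w_x=0,\quad w_t+p_x=0,\quad (\tfrac12w^2+e)_t+(wp)_x=0,\qquad \eta=-S,\quad q=0 .
\end{equation}

\begin{definition}
The class $\Sw$ consists of the weak solutions of \eqref{cl} with values in $\V_0$ that have \emph{strong traces}: for each Lipschitz curve $h$ there are bounded functions $u_\pm(t)$ such that, for all $T>0$,
\[
\lim_{k\to\infty}\int_0^T\operatorname*{ess\,sup}_{0<y<1/k}|u(t,h(t)\pm y)-u_\pm(t)|\,dt=0 .
\]
\end{definition}

A \emph{jump} is a triple $(u_-,u_+,\sigma)\in\V_0\times\V_0\times\R$ with $[f]=\sigma[u]$, where $[u]=u_+-u_-$. We allow $u_-=u_+$. The dissipation of a jump is $\mu=\sigma[\eta]-[q]$. The jump is \emph{entropic} if $\mu\ge0$ and \emph{conservative} if $\mu=0$. A \emph{$1$-shock} is an entropic jump with $\lambda_1(u_+)<\sigma<\lambda_1(u_-)$. We treat only $1$-shocks, since $n$-shocks reduce to them by $x\mapsto-x$, $a\mapsto1/a$.

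The relative entropy and its flux are
\[
\eta(u|b)=\eta(u)-\eta(b)-\nabla\eta(b)\cdot(u-b),\qquad q(u;b)=q(u)-q(b)-\nabla\eta(b)\cdot(f(u)-f(b)).
\]
Given a $1$-shock $(u_L,u_R,\sigma_0)$ of strength $s=|u_R-u_L|$ and a weight $a>0$, put
\begin{equation}\label{defD}
D(u_-,u_+,\sigma)=\big[q(u_+;u_R)-\sigma\eta(u_+|u_R)\big]-a\big[q(u_-;u_L)-\sigma\eta(u_-|u_L)\big].
\end{equation}

\begin{definition}
The shock is \emph{$a$-contractive} if, for all $u\in\Sw$, $\bar t\ge0$ and $x_0\in\R$, there is a Lipschitz shift $h$ with $h(\bar t)=x_0$ and $D(u_-(t),u_+(t),\dot h(t))\le0$ for almost all $t>\bar t$.
\end{definition}

The relative entropy method is due to Dafermos \cite{Da1} and DiPerna \cite{Di}. Shifts were introduced in \cite{Le,LV}. Kang and Vasseur \cite{KV} gave algebraic criteria for $a$-contraction and verified them for extremal shocks when $a$ is large enough. Golding, Krupa and Vasseur \cite{GKV} treated small shocks and the weights $1+C_1s/2\le a\le1+2C_1s$, where $C_1$ is large and the shocks are small depending on $C_1$. Their theorem underlies the weak-BV stability theory of \cite{CKV}, and a quantitative dissipation term was added to it in \cite{CFK}. Faile \cite{Fa} found the threshold for the slope $(a-1)/s$ when the traces of $u$ are restricted to shock-dependent neighborhoods of $u_L$ and $u_R$. For unrestricted perturbations, these results give neither the threshold nor the weights between the ranges of \cite{GKV} and \cite{KV}.

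Fix $d\in\V$. By a linear change of unknowns we arrange that $\nabla^2\eta(d)=I$, so that $f'(d)$ is symmetric. Let $r$ be the unit eigenvector for $\lambda_1(d)$ with $\kappa:=-\nabla\lambda_1(d)\cdot r>0$. Set
\[
B=f'(d)-\lambda_1(d)I,\qquad T=\nabla^2(r\cdot f)(d),\qquad C_0=\inf\{C\in\R:\ CB+T\ge0\text{ on }r^\perp\}.
\]
The number $C_0$ is Faile's threshold. Large perturbations are governed by the entropy pair
\[
H_C(u)=C\eta(u|d)+r\cdot(u-d),\qquad Q_C(u)=Cq(u;d)+r\cdot(f(u)-f(d)).
\]

\begin{definition}\label{defcrit}
A real number $C$ is \emph{critical} if $C\le C_0$, or if some conservative jump $(u,u',\sigma)$ satisfies
\begin{equation}\label{crit}
u\ne d,\qquad H_C(u)\le0\le H_C(u'),\qquad Q_C(u)\le\sigma H_C(u).
\end{equation}
It is \emph{obstructed} if \eqref{crit} holds with all three inequalities strict, or if $Q_C(u)<0=H_C(u)$ at some $u\in\V$. We write $C_*$ for the supremum of the critical numbers.
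\end{definition}

\begin{theorem}\label{thm1}
Let Assumption \ref{assum} hold at $d$. Then $C_*<\infty$, and the following statements hold.
\begin{itemize}
\item[(i)] Let $\mathcal I\subset\R$ be closed, bounded below and free of critical numbers, for instance $\mathcal I=[C_*+\delta,\infty)$ with $\delta>0$. Let $\alpha>\lambda_1(d)$. There are $\eps,\Lambda,C_\alpha>0$ such that every $1$-shock with $|u_L-d|+|u_R-d|\le\eps$ is $a$-contractive
\begin{align*}
&\text{with }|\dot h|\le\Lambda,&&\text{for all }a=1+Cs,\ C\in\mathcal I;\\
&\text{with }-\Lambda\le\dot h\le\alpha,&&\text{for all }a\ge1+C_\alpha s .
\end{align*}
\item[(ii)] If $C$ is obstructed, no $1$-shock close enough to $d$ is $(1+Cs)$-contractive.
\item[(iii)] Every $C<C_0$ is obstructed. If Assumption \ref{assum} holds at every point of $\V$, then every critical $C>0$ with $\{H_C\le0\}\subset\V$ is a limit of obstructed numbers.
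\end{itemize}
\end{theorem}

The last line of (i), with $\alpha<\lambda_2(d)$, contains the main theorem of \cite{GKV}, including its separation of wave speeds. It needs no global Hugoniot curves, no monotonicity along them, and no genuine nonlinearity away from $d$. By (ii) and (iii), the constant $C_*$ is optimal when $C_*=C_0$. Under the hypotheses of \cite{GKV}, it is also optimal whenever $C_*>0$ and $\{H_{C_*}\le0\}\subset\V$. In the remaining situations we do not decide the cases of equality in \eqref{crit}.

Integrating the relative entropy inequalities on the two sides of the shift, as in \cite{LV,GKV}, gives the usual consequence.

\begin{corollary}
For the shocks and weights of Theorem \ref{thm1}(i), each $u\in\Sw$ has a Lipschitz shift such that
\[
\mathcal E_t=a\int_{-\infty}^{h(t)}\eta(u(t,x)|u_L)\,dx+\int_{h(t)}^\infty\eta(u(t,x)|u_R)\,dx
\]
satisfies $\mathcal E_t\le\mathcal E_0$ for almost all $t>0$.
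\end{corollary}

For gas dynamics the answer is exact, and the shock need not be small.

\begin{theorem}\label{thm2}
Take any $1$-shock of {\rm(I)} or {\rm(F)}, and put
\[
a_*=p_R/p_L\quad\text{for {\rm(I)}},\qquad a_*=\rho_R/\rho_L\quad\text{for {\rm(F)}} .
\]
If $a\ge a_*$, the shock is $a$-contractive, with $\dot h\le0$, for every compact convex set $\V_0$ of physical states containing $u_L$ and $u_R$. If $0<a<a_*$, there is a constant solution for which $D>0$ along every shift.
\end{theorem}

In particular, for (F) the single weight $(\gamma+1)/(\gamma-1)$ serves for all $1$-shocks. For small shocks of (I) we have $a_*-1\approx\gamma|[v]|/v$, whereas $C_0$ corresponds to $\frac{\gamma+1}4|[v]|/v$. So the local threshold of \cite{Fa} is not the global one. The ratio $p_R/p_L$ also appears in the work of Mei and Yuan \cite{MY}, who use the weight $1/p$ in a variational contraction for viscous barotropic shocks of any strength.

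One would most like to have these theorems without the trace hypothesis. That statement is false, for every weight and every shock strength.

\begin{theorem}\label{thm3}
Take any $1$-shock of {\rm(I)} or {\rm(F)} and any $\delta>0$. There are infinitely many bounded weak solutions of \eqref{cl} with the same Riemann data as the shock. Each equals $u_L$ for $x<\sigma t$ and is within $\delta$ of $u_R$ for $x>\sigma t$, for some $\sigma$ with $|\sigma-\sigma_0|<\delta$. For each of them, whatever the weight and the shift with $h(0)=0$, we have $\mathcal E_0=0$ and $\mathcal E_t>0$ on a set of times of positive measure. In case {\rm(F)} they satisfy $\partial_tg(S)\ge0$ for every continuous nondecreasing $g$.
\end{theorem}

Talamini \cite{Ta} showed that traces do exist for genuinely nonlinear $2\times2$ systems when the full family of entropies is used. Krupa \cite{Kr} gave a strictly hyperbolic system for which uniqueness fails without traces. Lorent and Peng \cite{LP} constructed oscillating solutions of (I) that conserve energy, and deduced non-uniqueness for certain Riemann data. Theorem \ref{thm3} uses their preprint as a black box, together with the fan construction known from several space dimensions \cite{CDK,KKMM}. Single-shock data for (I) are also discussed in the appendices of \cite{MY}, and we claim no priority for case (I) of Theorem \ref{thm3}. Case (F) appears to be new. Theorems \ref{thm1} and \ref{thm2} do not depend on \cite{LP}.

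Away from vacuum, Theorem \ref{thm3} passes to Eulerian coordinates by \cite{Wa}. So does Theorem \ref{thm2}, because the change of coordinates multiplies $\eta(u|b)$ by $\rho$ and preserves $D$.

\section{Proof Outline}

Following \cite{GKV}, set
\[
\te=a\eta(\cdot|u_L)-\eta(\cdot|u_R),\qquad \tq=aq(\cdot;u_L)-q(\cdot;u_R),\qquad D_{cont}=-\tq+\lambda_1\te .
\]
Across any jump, $q(\cdot;b)-\sigma\eta(\cdot|b)$ changes by $-\mu$ for every $b$. Hence
\begin{equation}\label{Did}
D=-\tq(u_-)+\sigma\te(u_-)-\mu=-\tq(u_+)+\sigma\te(u_+)-a\mu .
\end{equation}
When $a=1+Cs$ with $C$ bounded, $\te$ and $\tq$ are of order $s$. So only nearly conservative jumps can have $D>0$, and compactness reduces Theorem \ref{thm1} to a neighborhood of $d$. The first proposition treats that neighborhood. By a \emph{$1$-jump} we mean a $1$-shock or a triple $(u,u,\lambda_1(u))$. For the latter, $D=D_{cont}(u)$.

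\begin{proposition}\label{prop1}
Let Assumption \ref{assum} hold at $d$. Consider a sequence of $1$-shocks with $u_L,u_R\to d$, of weights $a=1+Cs$ with $C$ tending to a finite limit larger than $C_0$, and of $1$-jumps with $u_\pm\to d$. Then $D\le0$ for all but finitely many terms.
\end{proposition}

Since $D$ is affine in $a$, larger weights can be reached by interpolation. This needs information on continuous states only.

\begin{proposition}\label{prop2}
Let Assumption \ref{assum} hold at $d$. There are $c,C_2>0$ such that, for all $1$-shocks close enough to $d$, all $a\ge1+C_2s$ and all $u$ with $\te(u)\le0$,
\[
D_{cont}(u)\le-cs\big(|u-u_L|^2+s^2\big).
\]
\end{proposition}

Section \ref{secAssum} contains the hypotheses and the structural lemmas. Section \ref{secThm1} deduces Theorem \ref{thm1} from the two propositions, which are proved in Sections \ref{secP1} and \ref{secP2}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{secThm2} and \ref{secThm3}.

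The letters $c,K$ denote positive constants that may change from line to line. When arguing with sequences we omit the index, and $o(\cdot)$ refers to the limit along the sequence. Symmetric matrices are identified with bilinear forms.

\section{Assumptions and preliminaries}\label{secAssum}

Throughout, $f,\eta,q$ are continuous on $\V_0$. In $\V$ we assume $f\in C^2$, $\eta\in C^3$, $\nabla^2\eta>0$ and $q'=\eta'f'$. For $b$ in a compact subset of $\V$ and all $u\in\V_0$ it follows that
\begin{equation}\label{quad}
c|u-b|^2\le\eta(u|b)\le K|u-b|^2,\qquad |q(u;b)|\le K\eta(u|b),\qquad |f(u)-f(b)|\le K|u-b| .
\end{equation}

\begin{assumption}[at a state $d\in\V$]\label{assum}\
\begin{itemize}
\item[(a)] The eigenvalue $\lambda_1(d)$ is simple, and $\nabla\lambda_1(d)\cdot r\ne0$ for its eigenvector $r$.
\item[(b)] Every conservative jump $(d,u,\sigma)$ with $u\ne d$ has $\sigma>\lambda_1(d)$.
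\end{itemize}
\end{assumption}

A conservative jump remains conservative when its two states are exchanged. Therefore (b) follows from hypothesis (f) of \cite{GKV}, which asks that $\sigma>\lambda_1(u_+)$ for all entropic discontinuities.

We use the entropy variable $z=\nabla\eta(u)$ and write $z_L,z_R,z_\pm$ for its values at $u_L,u_R,u_\pm$. The classical potentials
\[
\psi(z)=z\cdot u-\eta(u),\qquad g_\sigma(z)=z\cdot f(u)-q(u)-\sigma\psi(z)
\]
satisfy $\psi'=u$ and $g_\sigma'=f(u)-\sigma u$, so they are $C^3$. Direct computation gives
\begin{equation}\label{pot}
\begin{aligned}
\eta(u|b)&=\psi(z_b)-\psi(z)-\psi'(z)\cdot(z_b-z),\\
q(u;b)-\sigma\eta(u|b)&=g_\sigma(z_b)-g_\sigma(z)-g_\sigma'(z)\cdot(z_b-z).
\end{aligned}
\end{equation}
At $u=d$ and $\sigma=\lambda_1(d)$ we have $\psi''=I$ and $g_\sigma''=B$. Let $G$ be the trilinear form $g'''_\sigma$ there. Since $r\cdot(f(u)-\lambda_1(d)u)$ has zero gradient at $d$, we get $G(r,\cdot,\cdot)=T$. Also $T(r,r)=-\kappa$.

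We recall Lax's expansions \cite[Chapter 8]{Da2}. Let jumps with $\tau=|z_+-z_-|>0$ converge to $(d,d,\lambda_1(d))$. Then, along subsequences and with matching signs,
\begin{equation}\label{lax}
\frac{z_+-z_-}\tau\to\pm r,\qquad \frac{\mu}{\tau^3}\to\pm\frac\kappa{12},\qquad \frac{\lambda_1(u_-)-\sigma}\tau\to\pm\frac\kappa2,\qquad\frac{\sigma-\lambda_1(u_+)}\tau\to\pm\frac\kappa2 .
\end{equation}
Our regularity suffices for this. Indeed, $[u]$ is an eigenvector with eigenvalue $\sigma$ of the mean of $f'$ on $[u_-,u_+]$. Moreover, by \eqref{pot} and the trapezoid formula, $\mu=-\frac12\int_0^1\vartheta(1-\vartheta)g_\sigma'''(z_-+\vartheta[z])([z],[z],[z])\,d\vartheta$. In particular, such jumps are eventually not conservative, and the entropic ones are $1$-shocks.

\subsection*{Structural lemmas}
For $-\Lambda\le\alpha$, consider the following conditions.
\begin{itemize}
\item[(G1)] $\tq\ge\alpha\te$ on $\{\te\le0\}$, and $\tq\ge-\Lambda\te$ on $\{\te\ge0\}$.
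\item[(G2)] $D\le0$ for all entropic jumps with $-\Lambda\le\sigma\le\alpha$ and $\te(u_-)\te(u_+)\le0$.
\end{itemize}
The first lemma is a variant of the criterion in \cite{KV}, with the shift built as in \cite{LV}.

\begin{lemma}\label{shift}
If {\rm(G1)} and {\rm(G2)} hold, the shock is $a$-contractive with $-\Lambda\le\dot h\le\alpha$.
\end{lemma}

\begin{proof}
Let $V=\alpha$ on $\{\te\le0\}$ and $V=-\Lambda$ elsewhere. Solve
\[
\dot h_k=k\int_0^{1/k}V(u(t,h_k+y))\,dy,\qquad h_k(\bar t)=x_0 .
\]
The right side is bounded, measurable in $t$ and Lipschitz in $h_k$. Along a subsequence, $h_k\to h$ locally uniformly and $\dot h_k\to\dot h$ weak-$*$. For almost all $t$, the traces $u_\pm(t)$ along $h$ are essential one-sided limits, and $(u_-,u_+,\dot h)$ is an entropic jump \cite[Lemma 6]{LV}.

If $\te(u_\pm(t))$ are both negative, then $\dot h_k(t)=\alpha$ for large $k$. So $\dot h=\alpha$ almost everywhere on this set of times. Likewise $\dot h=-\Lambda$ almost everywhere on the set where both are positive. On these two sets $D\le0$ by \eqref{Did} and (G1). At the other times (G2) applies.
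\end{proof}

In the next lemma a subscript indicates the weight.

\begin{lemma}\label{raise}
Suppose that {\rm(G1)} and {\rm(G2)} hold for a weight $a_0$, and that $q(\cdot;u_L)\ge-\Lambda\eta(\cdot|u_L)$. Suppose also that $\tq_b\ge0$ on $\{\te_b=0\}$ for every $b\ge a_0$. Then {\rm(G1)} and {\rm(G2)} hold for all $a\ge a_0$.
\end{lemma}

\begin{proof}
Put $b(u)=\eta(u|u_R)/\eta(u|u_L)\in[0,\infty]$, so that $\te_a(u)$ has the sign of $a-b(u)$. All quantities below are affine in the weight $b$.

Let $a\le b(u)$. Then $\tq_b(u)-\alpha\te_b(u)$ is nonnegative at $b=a_0$ and at $b=b(u)$, hence at $b=a$. (For $u=u_L$ it does not depend on $b$.) Now let $a\ge b(u)$. Then $\tq_b(u)+\Lambda\te_b(u)$ is nondecreasing in $b$ and nonnegative at $b=\max(a_0,b(u))$. This proves (G1).

For (G2), name the states of the jump $u,u'$, with $b(u')\le a\le b(u)$. We have $D_b\le0$ at $b=\max(a_0,b(u'))$. This follows from (G2) for $a_0$ if $b(u')\le a_0$, and from \eqref{Did} otherwise. If $u\ne u_L$, then \eqref{Did} also gives $D_b\le0$ at $b=b(u)$. If $u=u_L$, then \eqref{Did} shows that $D_b$ is nonincreasing in $b$. In both cases $D_a\le0$.
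\end{proof}

The last lemma is essentially contained in \cite[Section 5]{GKV}.

\begin{lemma}\label{bdry}
Let $Q'=H'f'$, with $H$ convex and negative somewhere. Suppose that $\Pi=\{H\le0\}$ is a compact subset of the open state space, and that $\lambda_1$ is simple on $\Pi$, with eigenvector $r_1$ and $\nabla\lambda_1\cdot r_1\neq0$. At every minimum point of $F=Q-\lambda_1H$ on $\Pi$ we have $H=0$, $\nabla F=0$ and $\nabla H\cdot r_1\ne0$.
\end{lemma}

\begin{proof}
We have $\nabla F=\nabla H(f'-\lambda_1I)-H\nabla\lambda_1$. Thus $\nabla F\cdot r_1=-H\,\nabla\lambda_1\cdot r_1$, which excludes minima with $H<0$. At a minimum with $H=0$, convexity gives $\nabla H\ne0$, so $\nabla F=-m\nabla H$ with $m\ge0$. Then $\nabla H$ is a left eigenvector of $f'$ with eigenvalue $\lambda_1-m$. Since $\lambda_1$ is the smallest eigenvalue and is simple, $m=0$ and $\nabla H\cdot r_1\ne0$.
\end{proof}

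\section{Proof of Theorem \ref{thm1}}\label{secThm1}

We assume Propositions \ref{prop1} and \ref{prop2}. From the definitions,
\begin{equation}\label{expand}
\begin{aligned}
\te(u)&=(a-1)\eta(u|u_L)+(z_R-z_L)\cdot(u-u_L)-\eta(u_L|u_R),\\
\tq(u)&=(a-1)q(u;u_L)+(z_R-z_L)\cdot(f(u)-f(u_L))-q(u_L;u_R).
\end{aligned}
\end{equation}
If the shock tends to $d$ and $(a-1)/s\to C$, then \eqref{lax} gives
\begin{equation}\label{limit}
\te/s\to H_C,\qquad\tq/s\to Q_C\qquad\text{uniformly on }\V_0 .
\end{equation}
By \eqref{quad} and \eqref{expand} we also have
\begin{equation}\label{small}
|u-u_L|^2\le K/C\qquad\text{if }a\ge1+Cs,\ C>0\text{ and }\te(u)\le0 .
\end{equation}
In Steps 1 and 2, $C$ ranges over a compact set without critical numbers.

\medskip\noindent{\bf Step 1: Condition (G1).}
We claim that for some $\Lambda$, and all shocks close enough to $d$, we have $\tq+\Lambda|\te|\ge0$ on $\V_0$. This is (G1) with $\alpha=\Lambda$.

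Otherwise there are shocks tending to $d$, numbers $\Lambda\to\infty$ and states $u$ with $\tq(u)+\Lambda|\te(u)|<0$. We may assume that $C$ and $u$ converge. By \eqref{limit}, their limits satisfy $H_C(u)=0$ and $Q_C(u)\le0$. The jump $(u,u,0)$ is conservative and the limit of $C$ is not critical, so $u\to d$. Proposition \ref{prop1} now gives $\tq(u)\ge\lambda_1(u)\te(u)\ge-\Lambda|\te(u)|$ eventually, a contradiction.

The claim persists if $\Lambda$ is enlarged. We fix $\Lambda\ge|\alpha|$ so that also $|q(\cdot;u_L)|\le\Lambda\eta(\cdot|u_L)$.

\medskip\noindent{\bf Step 2: Condition (G2).}
Suppose that (G2), for speeds in $[-\Lambda,\Lambda]$, fails along a sequence of shocks tending to $d$. Name the states of the offending jump $u,u'$, with $\te(u)\le0\le\te(u')$. We may assume that $C,u,u',\sigma$ converge. By \eqref{Did},
\begin{equation}\label{viol}
0<D\le-\tq(u)+\sigma\te(u)-\min(1,a)\mu .
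\end{equation}
So $\mu=O(s)$, and the limiting jump is conservative. By \eqref{limit} it satisfies the three inequalities in \eqref{crit}. Hence $u\to d$.

Proposition \ref{prop1} gives $D_{cont}(u)\le0$ eventually, and then \eqref{viol} yields $(\sigma-\lambda_1(u))\te(u)>0$. Thus $\te(u)<0$, $u\ne u'$ and $\sigma<\lambda_1(u)$. Assumption \ref{assum}(b) forces $u'\to d$. As $\sigma$ is an eigenvalue of the mean of $f'$ on $[u,u']$, it follows that $\sigma\to\lambda_1(d)$. By \eqref{lax} the offending jump is a $1$-shock. This contradicts Proposition \ref{prop1}.

\medskip\noindent{\bf Step 3: Finiteness of $C_*$.}
For large $C$ the set $\{H_C\le0\}$ is close to $d$, and by convexity it is the closure of $\{H_C<0\}$. Divide the estimate of Proposition \ref{prop2} by $s$ and use \eqref{limit}. This gives
\[
Q_C(u)-\lambda_1(u)H_C(u)\ge c|u-d|^2\qquad\text{on }\{H_C\le0\}.
\]
Suppose that \eqref{crit} holds along a sequence $C\to\infty$. Then $u\to d$, and the last inequality implies $H_C(u)<0$ and $\sigma<\lambda_1(u)$. In particular $u\neq u'$, and $\sigma$ is bounded by \eqref{quad}. As in Step 2, $u'\to d$ and $\sigma\to\lambda_1(d)$. By \eqref{lax} these jumps are not conservative, a contradiction. Since $B>0$ on $r^\perp$, we also have $C_0<\infty$. Hence $C_*<\infty$.

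\medskip\noindent{\bf Step 4: Proof of (i).}
Choose $C_\alpha>\max(C_*,C_2)$ and put $a_0=1+C_\alpha s$. By \eqref{small} we can take $C_\alpha$ so large that $\lambda_1\le\alpha$ on $\{\te_{a_0}\le0\}$ for all shocks near $d$. Apply Steps 1 and 2 to the compact set $(\mathcal I\cap(-\infty,C_\alpha])\cup\{C_\alpha\}$. Lemma \ref{shift} then settles the slopes in this set.

For the weight $a_0$, Proposition \ref{prop2} gives $\tq\ge\lambda_1\te\ge\alpha\te$ on $\{\te\le0\}$. So (G1) and (G2) hold for $a_0$ with the speed interval $[-\Lambda,\alpha]$. The same proposition supplies the last hypothesis of Lemma \ref{raise}. Lemmas \ref{raise} and \ref{shift} now cover all $a\ge a_0$.

\medskip\noindent{\bf Step 5: Proof of (ii).}
The test solutions are those suggested by \cite{KV}. First let $Q_C(u)<0=H_C(u)$ with $u\in\V$. Then $H_C$ changes sign at $u$. For $C=0$ this is clear. For $C\neq0$, it holds because $H_C$ is strictly convex or concave on the line through its two zeros $d$ and $u$. By \eqref{limit}, for shocks near $d$ there is a state $\hat u$ with $\tq(\hat u)<0=\te(\hat u)$. For the constant solution $\hat u$, every shift has $D=-\tq(\hat u)>0$.

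Next let \eqref{crit} hold strictly. For shocks near $d$ we have $\te(u)<0<\te(u')$ and
\[
D_0:=-\tq(u)+\sigma\te(u)=-\tq(u')+\sigma\te(u')>0 .
\]
Take the solution equal to $u$ for $x<\sigma t$ and to $u'$ for $x>\sigma t$. Let $h$ be any Lipschitz shift with $h(0)=0$, and put $y=h(t)-\sigma t$. The integral of $D$ over $[0,t]$ equals $tD_0+y\te(u')$ if $y\ge0$, and $tD_0+y\te(u)$ if $y\le0$. Both are positive.

\medskip\noindent{\bf Step 6: Proof of (iii).}
The hypersurface $\{H_C=0\}$ is tangent to $r^\perp$ at $d$. On it, $Q_C$ equals $Q_C-\lambda_1(d)H_C$, a function with value $0$, gradient $0$ and Hessian $CB+T$ at $d$. So every $C<C_0$ is obstructed.

Now let $C>\max(C_0,0)$ be critical, with $\Pi=\{H_C\le0\}\subset\V$. Write $H=H_C$ and $F=Q_C-\lambda_1H$, and take a jump satisfying \eqref{crit}. Either $u=u'$ and $H(u)=0$, or $\sigma>\lambda_1(u)$ by Assumption \ref{assum}(b) at $u$. In both cases $F(u)\le0$. If $\min_\Pi F<0$, Lemma \ref{bdry} shows that $C$ is obstructed. Otherwise $u$ is a minimum point, and $F(u)=H(u)=0$.

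Follow the integral curve of $r_1$ through $u$, with parameter $y$, and let dots denote derivatives at $y=0$. Lemma \ref{bdry} gives $\dot H\ne0$. Since $dF/dy=-H\,d\lambda_1/dy$, we have $F=-\frac12\dot\lambda_1\dot Hy^2+o(y^2)$. One half of the curve starts in $\Pi$, where $F\ge0$, so $\dot\lambda_1\dot H<0$. Put
\[
N=\lambda_1\eta(\cdot|d)-q(\cdot;d),\qquad \Delta=\eta(\cdot|d)Q_C-q(\cdot;d)H=\eta(\cdot|d)F+NH .
\]
Then $\dot N=\dot\lambda_1\eta(u|d)$. If $N(u)\ne0$, then $\Delta$ changes sign at $y=0$. If $N(u)=0$, then $\Delta=\frac12\eta(u|d)\dot\lambda_1\dot Hy^2+o(y^2)$. In either case $\Delta<0$ at points arbitrarily near $u$. At such a point the number $C'=C-H/\eta(\cdot|d)$ satisfies $H_{C'}=0$ and $Q_{C'}=\Delta/\eta(\cdot|d)<0$. These obstructed numbers $C'$ tend to $C$. \qed

\section{Proof of Proposition \ref{prop1}}\label{secP1}

\subsection{Proof Sketch}
Write \eqref{defD} as $D=A_R-aA_L$, where $A_R$ and $A_L$ are the two brackets. We expand $A_R-A_L$ with an error that vanishes quadratically at the reference shock. This treats continuous states and shocks at the same time.

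In this section and the next we redefine $s$ as $|z_R-z_L|$, which changes $s$ and $C$ by factors $1+o(1)$. Put $g=g_\sigma$, where $\sigma$ is the speed of the $1$-jump, and
\[
X=z_--z_L,\quad Y=z_+-z_R,\quad \xi=\tfrac12(X+Y),\quad\omega=|X|+|Y|,\quad\tau=|z_+-z_-| .
\]
We may assume $\omega>0$, since otherwise $D=0$. We write $\xi=\xi_1r+\xi_\perp$ with $\xi_\perp\perp r$. On all the segments used below, $g'''=G+o(1)$.

\subsection{Step 1: The expansion}

\begin{lemma}\label{main}
Consider a sequence of $1$-shocks and $1$-jumps whose states tend to $d$, with $\tau\le2s$. Then $Y-X=(\tau-s)r+o(\omega)$ and
\[
A_R-A_L=-\frac s2\big[\kappa\xi_1^2+T(\xi_\perp,\xi_\perp)\big]-\frac\kappa{24}(2\tau+s)(\tau-s)^2+o(s\omega^2).
\]
\end{lemma}

\begin{proof}
Write $z_+-z_-=\tau\ell$ and $z_R-z_L=s\ell_0$, with unit vectors $\ell,\ell_0\to r$. If $\tau=0$, choose $\ell$ in the kernel of $g''(z_-)$. For $0\le\vartheta\le1$, let $M_\vartheta$ be the mean of $g''$ on the segment from $z_--\vartheta X$ to $z_+-\vartheta Y$. Then
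\begin{equation}\label{Mth}
M_\vartheta=M_0-\vartheta G(\xi,\cdot,\cdot)+o(\omega),\qquad M_0\to B .
\end{equation}
The Rankine--Hugoniot conditions for the two jumps read
\[
M_0\ell=0,\qquad \big(M_1+(\sigma-\sigma_0)\Psi\big)\ell_0=0,
\]
where $\Psi=I+o(1)$ is the mean of $\psi''$ on $[z_L,z_R]$. Therefore $M_0\ell_0=T\xi-(\sigma-\sigma_0)(r+o(1))+o(\omega)$. The scalar product with $\ell$ gives $\sigma-\sigma_0=T(r,\xi)+o(\omega)$, and so
\begin{equation}\label{Ml}
M_0\ell_0=T\xi-T(r,\xi)r+o(\omega).
\end{equation}
Since $M_0$ is uniformly positive on $\ell^\perp$, this implies $|\ell-\ell_0|=O(\omega)$. Now $Y-X=\tau\ell-s\ell_0$ and $|\tau-s|\le\omega$. Hence $Y-X-(\tau-s)r$ is both $o(\omega)$ and $o(s)$.

By \eqref{pot} and Taylor's formula,
\[
A_R-A_L=\int_0^1(1-\vartheta)\Big[g''(z_+-\vartheta Y)(Y,Y)-g''(z_--\vartheta X)(X,X)\Big]d\vartheta .
\]
The two points in the integrand differ by $\tau_\vartheta r+o(s)$, where $\tau_\vartheta=\tau-\vartheta(\tau-s)$. So the two Hessians equal $M_\vartheta\pm\frac12\tau_\vartheta T+o(s)$, and the bracket equals
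\[
2M_\vartheta(Y-X,\xi)+\tfrac12\tau_\vartheta\big[T(X,X)+T(Y,Y)\big]+o(s\omega^2).
\]
We use \eqref{Mth}, \eqref{Ml}, the identity $M_0(Y-X)=-sM_0\ell_0$ and the bound $|Y-X|\le3s$. Up to $o(s\omega^2)$, the bracket becomes
\[
-2s\big[T(\xi,\xi)-\xi_1T(r,\xi)\big]-2\vartheta(\tau-s)T(\xi,\xi)+\tau_\vartheta\Big[T(\xi,\xi)-\frac\kappa4(\tau-s)^2\Big].
\]
Its integral against $1-\vartheta$ is
\[
-\frac s2T(\xi,\xi)+s\xi_1T(r,\xi)-\frac\kappa{24}(2\tau+s)(\tau-s)^2 .
\]
Substituting $\xi=\xi_1r+\xi_\perp$ and $T(r,r)=-\kappa$ gives the result.
\end{proof}

\subsection{Step 2: Jumps with $\tau\le2s$}
By \eqref{pot} and Lemma \ref{main},
\[
A_L=\tfrac12B(X,X)+o(\omega^2)=\tfrac12B(\xi_\perp,\xi_\perp)+o(\omega^2).
\]
Since $a-1=Cs$ with $C$ bounded,
\begin{equation}\label{Dloc}
D=-\frac s2\big[\kappa\xi_1^2+(CB+T)(\xi_\perp,\xi_\perp)\big]-\frac\kappa{24}(2\tau+s)(\tau-s)^2+o(s\omega^2).
\end{equation}
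The limit of $C$ exceeds $C_0$, so $CB+T$ is uniformly positive on $r^\perp$. Also $\omega^2\le K(|\xi|^2+(\tau-s)^2)$. Thus $D\le-cs\omega^2$ eventually.

\subsection{Step 3: Jumps with $\tau>2s$}
By \eqref{Did},
\[
D=D_{cont}(u_-)+(\sigma-\lambda_1(u_-))\te(u_-)-\mu .
\]
Put $\zeta=z_--\frac12(z_L+z_R)$. The first term is given by \eqref{Dloc} with $\tau=0$ and $\xi=\zeta$. By \eqref{expand}, $\te(u_-)=s\zeta_1+o(s|\zeta|+s^2)$. Inserting \eqref{lax} and completing the square, we find
\[
D=-\frac s2\Big[\kappa\big(\zeta_1+\tfrac\tau2\big)^2+(CB+T)(\zeta_\perp,\zeta_\perp)\Big]-\frac\kappa{24}(2\tau+s)(\tau-s)^2+o(s|\zeta|^2+\tau^3).
\]
Here $(2\tau+s)(\tau-s)^2\ge\tau^3/2$, so the explicit terms are at most $-c(s|\zeta|^2+\tau^3)$. Hence $D<0$ eventually. \qed

\section{Proof of Proposition \ref{prop2}}\label{secP2}

Arguing by contradiction, it suffices to obtain the estimate, with some $c>0$, along any sequence with $u_L,u_R\to d$, $C=(a-1)/s\to\infty$ and $\te(u)\le0$. By \eqref{small}, $u\to d$. We use the notation of Section \ref{secP1} for the $1$-jump $(u,u,\lambda_1(u))$. Then $\tau=0$, and $\omega$ is comparable to $|X|+s$.

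Write $X=x\ell+X'$ with $X'\perp\ell$. Lemma \ref{main} gives
\[
A_R-A_L\le-\frac{\kappa s}2\Big(x-\frac s2\Big)^2-\frac{\kappa s^3}{24}+Ks|X'|^2+o(s\omega^2).
\]
By \eqref{pot}, $M_0\ell=0$ and Young's inequality,
\[
A_L=\tfrac12M_0(X',X')-\tfrac16G(X,X,X)+o(|X|^3)\ge c|X'|^2+\frac\kappa6x^3+o(|X|^3).
\]
By \eqref{expand}, the condition $\te(u)\le0$ implies
\[
(a-1)|X|^2\le s^2-2sx+o(s\omega).
\]
In particular $(a-1)|X|^3=O(s\omega^2)$. With $x_-=\max(-x,0)$ it also gives
\[
-(a-1)\frac\kappa6x^3\le\frac{\kappa s}3\,x_-\Big(x_-+\frac s2\Big)+o(s\omega^2)\le\frac{\kappa s}3\Big(x-\frac s2\Big)^2+o(s\omega^2).
\]
Since $D_{cont}(u)=(A_R-A_L)-(a-1)A_L$, we conclude that
\[
D_{cont}(u)\le-\frac{\kappa s}6\Big(x-\frac s2\Big)^2-\frac{\kappa s^3}{24}-(cC-K)s|X'|^2+o(s\omega^2).
\]
As $C\to\infty$, the right side is eventually at most $-cs\omega^2$. \qed

\section{Proof of Theorem \ref{thm2}}\label{secThm2}

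\subsection{Proof Sketch}
We maximize $D$ over the $1$-jumps with $\te(u_-)\le0$. The first order conditions at a maximum are those found in \cite[Section 6]{GKV}. We put them in a symmetric form and show that only the reference shock satisfies them.

For (I), let $V(p)=p^{-1/\gamma}$ and let $i(p)=e+pv$, so that $i'=V$. Then
\[
z=(-p,w),\qquad\psi=\tfrac12w^2-i(p),\qquad q(u;b)=(w-w_b)(p-p_b).
\]
For (F), let $\beta=1/\theta$, $c_v=1/(\gamma-1)$ and $\phi(y)=y-1-\log y$. Then
\begin{gather*}
z=(-\rho,\beta w,-\beta),\qquad\psi=\tfrac12\beta w^2-\log\rho-c_v\log\beta-1-c_v,\\
\eta(u|b)=\tfrac12\beta_b(w-w_b)^2+\phi(v/v_b)+c_v\phi(\theta/\theta_b),\qquad q(u;b)=\beta_b(w-w_b)(p-p_b).
\end{gather*}
We use the classical description of gas shocks \cite{Da2}. The entropic jumps with $u_-\ne u_+$ and $\sigma<0$ are exactly the $1$-shocks. They are parametrized by $u_-$ and $\tau=p_+-p_->0$, and they satisfy
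\[
v_+<v_-,\qquad w_+-w_-=-\sqrt{(p_+-p_-)(v_--v_+)} .
\]
For (F), the ratios $\varrho=\rho_+/\rho_-$ and $\Theta=\theta_+/\theta_-$ obey
\[
\Theta=\frac{k-1/\varrho}{k-\varrho},\qquad1<\varrho<k:=\frac{\gamma+1}{\gamma-1},
\]
so $\Theta>1$ and $\Theta$ increases with $\varrho$.

\subsection{Step 1: The maximum of $D$}
Let $a>a_*$ and put $z_*=(az_L-z_R)/(a-1)$. This is the entropy variable of a physical state $u_*$, because $p_*>0$ for (I), and $\rho_*,\beta_*>0$ for (F). By Galilean invariance we may assume $w_*=0$. Since $\te-(a-1)\eta(\cdot|u_*)$ is constant, $\Pi=\{\te\le0\}$ is a compact set of physical states.

We regard $D$ as a function of $(u_-,\tau)\in\Pi\times[0,\infty)$, where $\tau=0$ stands for $(u_-,u_-,\lambda_1(u_-))$. The ratio $\mu/|\sigma|$ equals $\frac12(p_++p_-)(v_--v_+)-[e]$ for (I), and $[S]$ for (F). It tends to infinity with $\tau$, uniformly on $\Pi$. By \eqref{Did},
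\begin{equation}\label{Dtau}
D=D_{cont}(u_-)+(\lambda_1(u_-)-\sigma)|\te(u_-)|-\mu
\end{equation}
tends to $-\infty$, so $D$ attains its maximum.

We claim that $\te(u_-)<0$ and $\tau>0$ at a maximum. For small $\tau$, the quantities $\lambda_1(u_-)-\sigma$ and $\mu$ are comparable to $\tau$ and $\tau^3$. So \eqref{Dtau} excludes the case $\te(u_-)<0$, $\tau=0$. It also excludes the case $\te(u_-)=0$, $\tau>0$, as $\mu>0$ there. If $\te(u_-)=0$ and $\tau=0$, then $u_-$ maximizes $D_{cont}$ on $\Pi$, and $\nabla D_{cont}(u_-)=0$ by Lemma \ref{bdry}. Move $u_-$ a distance $\eps$ along the inward normal and take $\tau=\eps^{2/3}$. Then \eqref{Dtau} increases by at least $c\eps^{5/3}-K\eps^2>0$. This proves the claim.

At the maximum, the matrices $f'(u_\pm)-\sigma I$ are invertible. Let $m$ be the Lagrange multiplier for the constraint $[f]-\sigma[u]=0$. Varying $u_+$, $u_-$ and $\sigma$ gives
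\[
m=z_+-z_R=a(z_--z_L),\qquad\eta(u_+|u_R)-a\eta(u_-|u_L)=m\cdot(u_+-u_-).
\]
By \eqref{pot}, these conditions say that
\begin{equation}\label{EL}
z_+-z_*=a(z_--z_*),\qquad W:=\psi(z_+)-a\psi(z_-)=\psi(z_R)-a\psi(z_L).
\end{equation}

\subsection{Step 2: Only the reference shock satisfies \eqref{EL}}
We show that the $1$-shocks obeying the first relation in \eqref{EL} depend on one parameter, and that $W$ is strictly increasing in it.

\emph{System} (I). The first relation reads $w_+=aw_-$, $p_-=p_*+y$, $p_+=p_*+ay$, with $y>0$. The shock is determined by $y$, and $(a-1)w_-^2=y(v_--v_+)$. Hence
\[
W=\frac a2\,y\big[V(p_*+y)-V(p_*+ay)\big]+a\,i(p_*+y)-i(p_*+ay).
\]
Differentiating gives
\[
\frac{dW}{dy}=\frac a2\big[\varphi(y)-\varphi(ay)\big],\qquad\varphi(y):=3V(p_*+y)+yV'(p_*+y).
\]
Since $V'<0$ and $p_*>0$,
\[
\varphi'(y)=V'(p_*+y)\Big(4-\frac{\gamma+1}\gamma\,\frac y{p_*+y}\Big)<0 .
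\]
So $dW/dy>0$.

\emph{System} (F). The first relation reads
\[
\rho_-(a-\varrho)=(a-1)\rho_*,\qquad\beta_-(a-1/\Theta)=(a-1)\beta_*,\qquad w_+=a\Theta w_- .
\]
Thus $\varrho<a$, and $\varrho$ determines the shock. Using $\beta_-(w_+-w_-)^2=(\varrho\Theta-1)(1-1/\varrho)$, we find that up to an additive constant
\[
W=\frac a2\Big(1-\frac1\varrho\Big)\frac{\varrho\Theta-1}{a\Theta-1}-\Big[\log\varrho+(a-1)\log(a-\varrho)\Big]+c_v\Big[\log\Theta-(a-1)\log\Big(a-\frac1\Theta\Big)\Big].
\]
The first term increases with $\varrho$. It also increases with $\Theta$, because $\varrho<a$. The second and third terms have the positive derivatives
\[
\frac{a(\varrho-1)}{\varrho(a-\varrho)}\quad\text{in }\varrho,\qquad\frac{c_va(\Theta-1)}{\Theta(a\Theta-1)}\quad\text{in }\Theta .
\]
So $W$ is strictly increasing in $\varrho$.

In both cases the maximum is attained at the reference shock, where $D=0$. Therefore
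\begin{equation}\label{allneg}
D\le0\qquad\text{for all $1$-jumps with }\te(u_-)\le0 .
\end{equation}
This remains true for $a=a_*$. Indeed, if $\te(u_-)<0$ we let $a\downarrow a_*$. The general case follows by continuity, since $\te$ is convex and $\te(u_L)<0$.

\subsection{Step 3: Sufficiency}
Let $a\ge a_*$. We verify (G1) and (G2) with $\alpha=0$. On $\{\te\le0\}$, \eqref{allneg} gives $\tq\ge\lambda_1\te\ge0$. If $u\in\V_0$ and $\te(u)>0$, let $\bar u$ be the zero of $\te$ on the segment $[u_L,u]$. By convexity,
\[
\te(u)\ge|\te(u_L)|\,\frac{|u-\bar u|}{|\bar u-u_L|}\ge c|u-\bar u| .
\]
Also $\tq(u)\ge\tq(\bar u)-K|u-\bar u|\ge-K|u-\bar u|$. So (G1) holds for large $\Lambda$.

For (G2), let $u$ be a state of the jump with $\te(u)\le0$. If $\te(u)=0$ or $\sigma\ge\lambda_1(u)$, then $D\le D_{cont}(u)\le0$ by \eqref{Did}. Otherwise the two states differ and $\sigma<\lambda_1(u)<0$. The jump is then a $1$-shock with left state $u$, and \eqref{allneg} applies. Lemma \ref{shift} concludes this step.

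\subsection{Step 4: Necessity}
Let $a<a_*$. It suffices to find a connected set of states on which $\tq<0$ and $\te$ changes sign. A zero of $\te$ in that set is the required constant solution.

For (I), put $\hat a=a$. For (F), put $\hat a=a\theta_R/\theta_L$, keep $\theta=\theta_R$ fixed, and multiply $\te$ and $\tq$ by $\theta_R$. In both cases $\hat a<p_R/p_L$ and
\[
\tq=\hat a(w-w_L)(p-p_L)-(w-w_R)(p-p_R),\qquad\te=\tfrac12\hat a(w-w_L)^2-\tfrac12(w-w_R)^2+\chi(v),
\]
where $\chi(v)/v\to\hat ap_L-p_R<0$ as $v\to\infty$. Recall that $w_R<w_L$.

If $\hat a<1$, take the half-line $v=v_R$, $w\le w_R$. On it $\tq<0$, while $\te(u_R)>0$ and $\te\to-\infty$ as $w\to-\infty$. If $\hat a\ge1$, take the quadrant $v\ge M$, $w\le-M$ with $M$ large. On it
\[
\tq=w\big[p_R-\hat ap_L+(\hat a-1)p\big]+O(1)<0 .
\]
Moreover $\te\to-\infty$ as $v\to\infty$, and $\te\to+\infty$ as $w\to-\infty$. \qed

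\section{Proof of Theorem \ref{thm3}}\label{secThm3}

We place an oscillating isentropic flow in a wedge behind the shock. Consider the linear system
\begin{equation}\label{lin}
v_t-w_x=0,\qquad w_t+p_x=0,\qquad E_t+\Phi_x=0
\end{equation}
for five independent unknowns $Z=(v,w,p,E,\Phi)$. Put $e=E-\frac12w^2$ and $j=\Phi-wp$. A gas state corresponds to $e=pv/(\gamma-1)$ and $j=0$. The jump conditions for \eqref{lin} are
\begin{equation}\label{RH}
[w]=-\sigma[v],\qquad[p]=-\sigma^2[v],\qquad[j]=\sigma\big([e]+\tfrac12(p_++p_-)[v]\big).
\end{equation}
Let $Z(v,w)$ denote the gas state with $p=v^{-\gamma}$.

\begin{lemma}[Lorent and Peng {\cite[Theorem 1.1(a)]{LP}}]\label{LP}
For each $\eps>0$ there is $Z^0\in\R^5$ with $|Z^0-Z(1,0)|<\eps$ and the following property. On every bounded convex open set $\Omega\subset\R^2$ there is a nonconstant measurable pair $(v,w)$, with $|Z(v,w)-Z(1,0)|<\eps$, such that the field equal to $Z(v,w)$ in $\Omega$ and to $Z^0$ outside $\Omega$ solves \eqref{lin} in $\R^2$.
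\end{lemma}

In \cite{LP} this is stated for a Lipschitz potential with affine boundary values. The form above follows by extending the potential by that affine map and equating mixed derivatives.

\medskip\noindent{\bf Step 1: A family of averaged states.}
For $\nu,\pi>0$ and $w_0\in\R$, the system \eqref{lin} and the set of gas states are invariant under
\[
(v,w,p,e,j;x)\mapsto\big(\nu v,\ w_0\pm\sqrt{\nu\pi}\,w,\ \pi p,\ \nu\pi e,\ \pm\pi\sqrt{\nu\pi}\,j;\ \pm\sqrt{\pi/\nu}\,x\big).
\]
Apply these maps to Lemma \ref{LP}. We obtain numbers $\mathbf k=(k_1,k_2,k_3)$, with $k_3\ge0$ and $\mathbf k\to(1,1,0)$ as $\eps\to0$, that have the following property. For any $\bar v,\bar p>0$ and $\bar w\in\R$, let $\bar Z$ be the vector with these components and with
\[
\bar e=k_2\,\frac{\bar p\bar v}{\gamma-1},\qquad\bar j=k_3\,\bar p\sqrt{\bar p\bar v}\ \ge0 .
\]
Then, on any bounded convex open set, $\bar Z$ can be replaced by a nonconstant field of gas states on the isentrope $pv^\gamma=k_1\bar p\bar v^\gamma$, without changing the left sides of \eqref{lin}. This field is uniformly close to $\bar Z$ when $\eps$ is small. The same replacement can be made on a wedge, after cutting it along the lines $t=1,2,\dots$.

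From now on, $\bar p$ is near $p_R$ and $\eps$ is small. ``In the limit'' means at $\mathbf k=(1,1,0)$ and $\bar p=p_R$.

\medskip\noindent{\bf Step 2: The left front.}
We join $u_L$ to $\bar Z$ by a front of speed $\sigma<0$. The first two conditions in \eqref{RH} hold if
\[
\sigma=-\sqrt{\frac{\bar p-p_L}{v_L-\bar v}},\qquad\bar w=w_L-\sqrt{(\bar p-p_L)(v_L-\bar v)} .
\]
For (I), define $\bar v$ by $k_1\bar p\bar v^\gamma=1$. For (F), define it by the third condition in \eqref{RH}. In the limit this condition holds at $\bar v=v_R$, and its $\bar v$-derivative is nonzero, so the implicit function theorem applies. In both cases $\bar Z$ depends continuously on $(\bar p,\mathbf k)$, and for $\mathbf k=(1,1,0)$ it traces the $1$-shock curve from $u_L$.

The entropy inequality on the front reads $\sigma[E]\ge[\Phi]$ for (I). For (F) it says that the entropy of the isentrope is at least $S_L$. It is strict in the limit, so it persists.

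\medskip\noindent{\bf Step 3: The right front.}
We join $\bar Z$ to a gas state $u_1$ by a front of speed $\sigma_1$. For (I), take $\sigma_1=0$, $p_1=\bar p$, $v_1=\bar p^{-1/\gamma}$ and $w_1=\bar w$. The first two conditions in \eqref{RH} hold. So does the entropy inequality, because $[\Phi]=-\bar j\le0$.

For (F), fix a small $\delta_1>0$, independent of $\eps$, and set
\[
v_1=\bar v+\delta_1,\qquad w_1=\bar w-\sigma_1\delta_1,\qquad p_1=\bar p-\sigma_1^2\delta_1 .
\]
The remaining condition in \eqref{RH} is
\[
\sigma_1\Big(\frac{p_1v_1}{\gamma-1}-\bar e+\frac{p_1+\bar p}2\,\delta_1\Big)=-\bar j .
\]
In the limit, at $\sigma_1=0$, the bracket equals $\gamma p_R\delta_1/(\gamma-1)>0$. The implicit function theorem gives a continuous solution $\sigma_1\le0$ that vanishes when $k_3=0$. In the limit $p_1=p_R$ and $v_1>v_R$, so $S(u_1)$ exceeds the entropy of the isentrope. Since $\sigma_1\le0$, the entropy does not decrease in time across this front.

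\medskip\noindent{\bf Step 4: Conclusion.}
The classical Riemann solution from $u_1$ to $u_R$ contains no $1$-wave exactly when $w_1=\mathcal W(p_1)$. Here $\mathcal W$ is the wave curve of the last family through $u_R$. It is continuous and increasing, with $\mathcal W(p_R)=w_R$ \cite{Da2}. As $\eps\to0$, the continuous function $\bar p\mapsto w_1-\mathcal W(p_1)$ converges uniformly near $p_R$. Its limit is strictly decreasing and vanishes at $p_R$, because $w$ decreases along the $1$-shock curve. Hence it has a zero $\bar p$, with $\bar p\to p_R$ as $\eps\to0$.

Take $u_L$ for $x<\sigma t$, take $\bar Z$ for $\sigma t<x<\sigma_1t$, and take this classical solution for $x>\sigma_1t$. Then replace $\bar Z$ in the wedge as in Step 1. The result is a bounded weak solution of \eqref{cl} with the Riemann data $(u_L,u_R)$. For (F), the function $S$ is piecewise constant and nondecreasing in $t$, so $\partial_tg(S)\ge0$ for every continuous nondecreasing $g$.

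If $\delta_1$ and then $\eps$ are small, the solution satisfies the stated bounds. In the wedge it is nonconstant and close to $u_R$, so it differs from both $u_L$ and $u_R$ on a set of positive measure. Therefore $\mathcal E_t>0$ on a set of times of positive measure, for every weight and shift. As $\delta_1,\eps\to0$ these solutions converge in $L^1_{loc}$ to the shock without being equal to it. So there are infinitely many of them. \qed

\begin{thebibliography}{99}
\bibitem{CFK} G. Chen, C. Faile and S. G. Krupa, \emph{Solutions to conservation laws are H\"older-stable in $L^2$ in the weak-BV setting}, arXiv:2507.23645.
\bibitem{CKV} G. Chen, S. G. Krupa and A. F. Vasseur, \emph{Uniqueness and weak-BV stability for $2\times2$ conservation laws}, arXiv:2010.04761.
\bibitem{CDK} E. Chiodaroli, C. De Lellis and O. Kreml, \emph{Global ill-posedness of the isentropic system of gas dynamics}, Comm. Pure Appl. Math. 68 (2015), 1157--1190.
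\bibitem{Da1} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979).
\bibitem{Da2} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.
\bibitem{Di} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979).
\bibitem{Fa} C. Faile, \emph{Necessary and sufficient conditions for $a$-contraction}, arXiv:2504.03920.
\bibitem{GKV} W. M. Golding, S. G. Krupa and A. F. Vasseur, \emph{Sharp $a$-contraction estimates for small extremal shocks}, arXiv:2012.09261.
\bibitem{KV} M.-J. Kang and A. F. Vasseur, \emph{Criteria on contractions for entropic discontinuities of systems of conservation laws}, Arch. Ration. Mech. Anal. 222 (2016).
\bibitem{KKMM} C. Klingenberg, O. Kreml, V. M\'acha and S. Markfelder, \emph{Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed}, Nonlinearity 33 (2020).
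\bibitem{Kr} S. G. Krupa, \emph{The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture}, arXiv:2609.09353.
\bibitem{Le} N. Leger, \emph{$L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method}, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{LV} N. Leger and A. Vasseur, \emph{Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations}, Arch. Ration. Mech. Anal. 201 (2011).
\bibitem{LP} A. Lorent and G. Peng, \emph{Convex integration solutions to the $p$-system with one entropy}, arXiv:2612.47080.
\bibitem{MY} Y. Mei and P. Yuan, \emph{Orbital stability and the vanishing viscosity limit for barotropic Navier--Stokes shocks of arbitrary strength}, arXiv:2612.44982.
\bibitem{Ta} L. Talamini, \emph{Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems}, arXiv:2606.23497.
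\bibitem{Wa} D. H. Wagner, \emph{Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions}, J. Differential Equations 68 (1987).
\end{thebibliography}

\end{document}
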